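\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{algorithm,algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Approximating the Regular Graphic TSP by an Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiplunkar and Vishwanathan showed that a randomized algorithm can find a traveling salesperson tour of length $\left(1+\frac{7}{\ln k-O(1)}\right)n$ in a connected $k$-regular graph on $n$ vertices, in time $O(nk\log k)$. We give a short, self-contained proof of this theorem, with a deterministic algorithm. The algorithm covers the graph with few paths by letting the end of each path bid for its cheapest neighbor. Its analysis consists of comparing the sum of the bids with the sum of the prices.

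One extra preprocessing step improves the length to $\left(1+O(k^{-1/3})\right)n$ and the running time to $O(nk)$, still without randomness.
\end{abstract}

\section{Introduction}

The traveling salesperson problem (\textsc{TSP}) asks for a cheapest cyclic order in which to visit $n$ points, given their pairwise distances. When the distances form a metric, the algorithm of Christofides \cite{Christofides76} comes within a factor $3/2$ of the optimum, and Karlin, Klein and Oveis Gharan \cite{KarlinKO21} do slightly better. In the \textsc{GraphTSP}, the metric is the shortest path metric of a connected unweighted graph. Here Seb\H{o} and Vygen \cite{SeboV14} obtained the factor $7/5$, and Gupta, Sohrabi and Tun\c{c}el \cite{GuptaST26} have recently announced $89/64$.

Vishnoi \cite{Vishnoi12} discovered that on $k$-regular graphs the factor tends to $1$ as $k$ grows. He showed that a random cycle cover has $O(n/\sqrt{\log k})$ cycles, and therefore extends to a tour only slightly longer than the trivial lower bound $n$. Feige, Ravi and Singh \cite{FeigeRS14} worked with paths instead of cycles, and obtained tours of length $(1+O(1/\sqrt{k}))n$. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{ChristophEntropy} reached $(1+O((\log k)/k))n$ in randomized polynomial time, using entropy, the van der Waerden inequality, and a sampler for perfect matchings. The same authors proved that tours of length $(1+O(1/k))n$ exist \cite{ChristophArboricity}, by a method that does not supply an efficient algorithm.

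Near linear running time was achieved by Chiplunkar and Vishwanathan \cite{ChiplunkarV14}. Their main theorem gives a tour of cost at most $\left(1+\frac{7}{\ln k-O(1)}\right)n$ in time $O(nk\log k)$, except with probability exponentially small in $n$. (The conference version lowers $7$ to $4+\ln4+\varepsilon$.) They make the degree a power of two using the edge-coloring algorithm of Cole, Ost and Schirra \cite{ColeOS01}, and then recursively sample a partition of the arcs into cycle covers. The analysis bounds the probability of each partition, counts the cycle covers having many cycles, and takes a union bound. We prove their theorem in the following stronger form, without edge-colorings, probability or enumeration. All graphs in the input are simple, and $k\geq2$.

\begin{theorem}\label{thm_main}
In any connected $k$-regular undirected graph on $n$ vertices, a TSP tour of cost at most $\left(1+\frac{7}{\ln k}\right)n$ can be found deterministically in time $O(nk\log k)$.
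\end{theorem}

Our starting point is the auction algorithm for bipartite matching, due to Bertsekas \cite{Bertsekas88} and to Demange, Gale and Sotomayor \cite{DemangeGS86}; see \cite{NaparstekL14} for its unweighted form. An unmatched bidder takes its cheapest item, displaces the previous owner, and raises the price of the item. If the vertices of a graph bid for their successors, the outcome is a collection of paths and cycles, and the danger is that the cycles are short. We simply forbid any bid that would close a short cycle. The forbidden bids keep changing as the auction proceeds. Our observation is that this does no harm: the usual comparison of bids with prices looks only at the \emph{last} bid of each vertex, and in a regular graph it survives the loss of a few neighbors per vertex.

Two other ideas are borrowed. Closing a path only into a long cycle also occurs in the procedure \textsc{LongCycles} of \cite{ChiplunkarV14}, which has no prices and is guaranteed to cover about half of the vertices. The fact that a cover by few paths yields a short tour when the degrees are large is due to Feige, Ravi and Singh \cite{FeigeRS14}. We include a proof of a linear time version of it.

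Section \ref{sec_alg} presents the algorithm and Section \ref{sec_analysis} analyzes the auction, which completes the proof of Theorem \ref{thm_main}. Section \ref{sec_linear} is a supplement that gives a $(1+O(k^{-1/3}))$-approximation in time $O(nk)$. Chiplunkar and Vishwanathan had asked for a deterministic $(1+o_k(1))$-approximation, and their deterministic linear time algorithm has ratio $\frac32+O(1/\sqrt{k})$.

\section{The Deterministic Algorithm}\label{sec_alg}

The plan is to cover the vertices with few paths, and to link these paths into a tour. It is enough to produce a short closed walk through all the vertices, since skipping repeated visits does not increase the cost.

\begin{definition}
A \textit{path cover} of a directed or undirected graph is a collection of paths such that each vertex lies on exactly one of them. A path may consist of a single vertex.
\end{definition}

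We dispose of the linking step first.

\begin{lemma}[cf.\ \cite{FeigeRS14}]\label{lem_link}
Given a connected $k$-regular undirected graph $G$ on $n$ vertices and a path cover of $G$ with $p$ paths, a tour of cost at most $n+3p+10n/k$ can be found in time $O(nk)$.
\end{lemma}

\begin{proof}
Scan the vertices once. A vertex with no marked neighbor becomes the center of a new cluster, and marks its $k$ neighbors. Any other vertex joins the cluster of a center that has marked one of its neighbors. No vertex is marked twice, so there are $r\leq n/k$ clusters. Every vertex shares a neighbor with its center, so any two vertices of a cluster are joined by a walk of length at most $4$.

Shrink each cluster to a node, and take a rooted spanning tree of the resulting connected graph. For each of the $p$ paths, add to this tree an edge, possibly a loop, between the clusters containing its two ends. Now visit the non-root nodes, children before parents, and whenever a node has odd degree, duplicate the tree edge to its parent. All non-root degrees become even, and hence so does the degree of the root. The multigraph thus has an Euler tour, which consists of the $p$ added edges and at most $2r$ copies of tree edges.

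Replace each edge of the Euler tour by the path or edge of $G$ that it stands for. Each piece ends in the cluster where the next one begins, so we can join the two with at most $4$ edges. The resulting closed walk visits every vertex, and has length at most
\[(n-p)+2r+4(p+2r)=n+3p+10r.\]
Each of these steps takes time $O(nk)$.
\end{proof}

We find the path cover in a directed graph $D=(V,A)$ without loops or parallel arcs. The procedure \textsc{PathAuction} maintains a set $F\subseteq A$, a \textit{price} $h(v)$ for each vertex $v$, and a list $Q$ of vertices waiting for a turn. Every vertex has at most one incoming and at most one outgoing arc in $F$, so $(V,F)$ is a disjoint union of paths and cycles. A vertex in $Q$ has no outgoing arc in $F$, so it is the last vertex of one of the paths. The \textit{bid} $b(u)$ is recorded only for the analysis.

\begin{algorithm}[ht]
\caption{\textsc{PathAuction}$(D,t)$}
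\begin{algorithmic}[1]
\STATE Set $F:=\emptyset$, $Q:=V$, and $h(v):=0$ for every $v\in V$.
\WHILE{$Q$ is nonempty}
\STATE Remove any vertex $u$ from $Q$. Let $P$ be the path of $(V,F)$ that ends at $u$.
\STATE Call an out-neighbor of $u$ \textit{eligible} if it is not among the last $t$ vertices of $P$.
\STATE Let $v$ be an eligible out-neighbor of least price, and set $b(u):=h(v)$.
\IF{$h(v)<t$}
\STATE If $F$ contains an arc $(w,v)$, delete it from $F$ and put $w$ in $Q$.
\STATE Add $(u,v)$ to $F$, and increase $h(v)$ by $1$.
\ELSE
\STATE Do nothing; we say that $u$ \textit{gives up}.
\ENDIF
\ENDWHILE
\STATE Delete one arc from each cycle of $(V,F)$, and \textbf{return} the resulting paths.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm_auction}
Let $D$ have $n$ vertices, with every in-degree and out-degree equal to $k$ or $k-1$, and let $1\leq t<k$ be an integer. Then \textsc{PathAuction}$(D,t)$ runs in time $O(nkt)$, and returns a path cover with at most $\frac{2n}{t}+\frac{nt}{k}$ paths.
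\end{theorem}

The proof is in the next section. (Degree $k-1$ is allowed only for the sake of Section \ref{sec_linear}.) Let us first see how it gives the main result.

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main}}]
If $\ln k\leq7$, a doubled spanning tree is short enough. Otherwise, replace each edge by two opposite arcs, run \textsc{PathAuction} with $t=\lceil\ln k\rceil$, and apply Lemma \ref{lem_link} to its output. This takes time $O(nk\log k)$, and the tour costs at most
\[\left(1+\frac6t+\frac{3t+10}{k}\right)n\leq\left(1+\frac{6}{\ln k}+\frac{3\ln k+13}{k}\right)n\leq\left(1+\frac{7}{\ln k}\right)n.\]
The last step holds because $x(3x+13)\leq5x^2\leq e^x$ for $x=\ln k>7$.
\end{proof}

\section{Analysis of \textsc{PathAuction}}\label{sec_analysis}

Assume the hypotheses of Theorem \ref{thm_auction}. Since $u$ is itself one of the last $t$ vertices of $P$, it has at least $(k-1)-(t-1)=k-t\geq1$ eligible out-neighbors in each of its turns. Prices never fall, and never exceed $t$. Every turn either raises a price or makes a vertex give up, and a vertex that gives up never returns to $Q$. So the loop ends after at most $nt+n$ turns. The following lemma is the heart of the proof.

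\begin{lemma}\label{lem_paths}
When the loop ends, the number $q$ of paths in $(V,F)$ is at most $\frac nt+\frac{nt}{k}$.
\end{lemma}

\begin{proof}
Let $F$, $h$ and $b$ have their final values, so that $b(u)$ is the bid made in the last turn of $u$. The $q$ vertices with no outgoing arc in $F$ are those that gave up, and each of them has $b(u)=t$. Each of the $n-q$ arcs $(u,v)\in F$ has $b(u)=h(v)-1$, because $u$ was the last vertex to take $v$. A vertex with no incoming arc in $F$ was never taken, and has price $0$. Therefore
\begin{equation}\label{eqn_exact}
\sum_u b(u)=\sum_v h(v)-(n-q)+qt.
\end{equation}

On the other hand, in the last turn of $u$, at least $k-t$ of its out-neighbors had price at least $b(u)$, and they still do. As $b(u)\leq t$, this gives
\[\sum_{v:\,(u,v)\in A}h(v)\geq(k-t)\,b(u)\geq k\,b(u)-t^2.\]
Sum over $u$ and divide by $k$. Each price appears at most $k$ times on the left, so
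\begin{equation}\label{eqn_average}
\sum_v h(v)\geq\sum_u b(u)-\frac{nt^2}{k}.
\end{equation}
Together, (\ref{eqn_exact}) and (\ref{eqn_average}) say that $q(t+1)\leq n+nt^2/k$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_auction}}]
A new cycle appears only when the chosen vertex $v$ lies on $P$, and it then consists of the vertices of $P$ from $v$ to $u$. As $v$ is eligible, there are more than $t$ of these. So $(V,F)$ has at most $n/t$ cycles when the loop ends, and by Lemma \ref{lem_paths} at most $2n/t+nt/k$ paths are returned.

Store $F$ by predecessor pointers. In each turn we walk back from $u$ to flag at most $t$ vertices, scan the out-neighbors of $u$, and clear the flags. Each of the at most $nt+n$ turns thus takes time $O(k)$. Opening the cycles takes time $O(n)$.
\end{proof}

\section{A Linear Time $\left(1+O(k^{-1/3})\right)$-approximation Algorithm}\label{sec_linear}

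A larger $t$ gives fewer paths, as long as $t\leq\sqrt k$, but makes the auction longer. We can pay for this by first thinning the graph by a factor of $t$. The tool is the standard halving step from edge-coloring algorithms \cite{GabowK82}.

\begin{lemma}\label{lem_halve}
In any directed graph, one can find in linear time a spanning subgraph in which each in-degree or out-degree $d$ has become $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$.
\end{lemma}

\begin{proof}
At each vertex, pair up the outgoing arcs, leaving at most one unpaired, and do the same with the incoming arcs. These pairs form two matchings on the set of arcs, and a union of two matchings is bipartite. Keep one side of a bipartition. Exactly one arc of each pair survives.
\end{proof}

\begin{theorem}\label{thm_linear}
In any connected $k$-regular undirected graph on $n$ vertices, a TSP tour of cost at most $\left(1+\frac{18}{k^{1/3}}+\frac{10}{k}\right)n$ can be found deterministically in time $O(nk)$.
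\end{theorem}

\begin{proof}
Let $t$ be the largest power of $2$ with $t^3\leq k$, and let $K=\lfloor k/t\rfloor+1$, so that $K>t^2$. Replace each edge by two opposite arcs, and apply Lemma \ref{lem_halve} $\log_2t$ times. The degrees decrease geometrically, so this takes time $O(nk)$, and all of them end up equal to $K$ or $K-1$. By Theorem \ref{thm_auction}, with $K$ in place of $k$, the auction takes time $O(nKt)=O(nk)$, and the number of paths it returns is at most
\[\frac{2n}{t}+\frac{nt}{K}\leq\frac{3n}{t}\leq\frac{6n}{k^{1/3}}.\]
Now apply Lemma \ref{lem_link} in the original graph.
\end{proof}

\section{Concluding Remarks}

Running the auction on the whole graph with $t=\lfloor\sqrt k\rfloor$ gives a tour of cost $(1+O(1/\sqrt k))n$ in deterministic time $O(nk^{3/2})$. This recovers the bound of Feige, Ravi and Singh \cite{FeigeRS14}, up to the constant. Our analysis stops there, since it must balance $n/t$ against $nt/k$. We do not know whether this bound can be reached in linear time, or whether a more careful bidding rule can efficiently find the tours of cost $(1+O(1/k))n$ that exist by \cite{ChristophArboricity}.

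\end{document}
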